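\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\begin{document}

\title{An elementary bound for the equality\\ of reversible polynomial streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
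Equality of streams defined by polynomial equations with the Hadamard product is decidable by Hilbert's basis theorem. The bounds obtained in this way are not elementary, even when the equations can be run backwards. We prove an elementary bound over $\Q$ for every system that is reversible modulo a prime $p$, a class that contains all polynomial automorphisms. With $k$ variables, and degrees and bit lengths at most $S$, two streams are equal as soon as their first $N$ terms agree modulo $p^N$, where $N=S^{(kp)^{O(k^2)}}$. The same holds for polynomial automata over any finite alphabet. Equality is therefore in EXPSPACE and, for automorphisms of $\Z^k$, in polynomial time for each fixed $k$. We deduce a quantitative form of Bell's nonlinear Skolem--Mahler--Lech theorem, and an EXPSPACE bound for the equivalence of nonsingular HDT0L systems. Finally, we show that an elementary prefix bound without any reversibility hypothesis would imply a lower bound on the cost of computing factorials.
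\end{abstract}

\section{Introduction}\label{sec:intro}

We study the cost of deciding whether two polynomial definitions denote the same \emph{stream}, that is, the same infinite sequence of numbers. Boreale and Gorla \cite{BG21} give one decision algorithm for a whole family of stream products. It takes derivatives of a polynomial until the ideal they generate stops growing, and it terminates by Hilbert's basis theorem. Two questions remain. (1) How many terms of two streams must be compared before their equality is certain? (2) Can equality be decided with elementary resources, that is, within a tower of exponentials of fixed height?

For the convolution and shuffle products, elementary answers follow from B\'ezout's theorem and from multiplicity estimates for vector fields \cite{Gab99}. The difficult product is Hadamard's. Here a system of equations is a polynomial map $P$, and a stream lists the values of a polynomial along an orbit of $P$. The published general upper bound is Ackermannian \cite{BDSW17,CDMP23}. For invertible maps it improves to a primitive recursive bound, which is still not elementary \cite{NY99,BDSW17}. These arguments count irreducible components. Their number can be exponential in the time elapsed, and this loss recurs once for each dimension.

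Our main result (Section \ref{sec:bound}) removes that loss for systems with rational data that are reversible modulo some prime $p$. A nonzero stream of this kind has an early term that is not divisible by a large power of $p$. For fixed $p$ and fixed dimension, both the index and the exponent are \emph{polynomial} in the degrees and bit lengths. The idea is to measure the $p$-adic distance between the orbit and a variety by a valuation. Valuations are multiplicative, so an orbit close to a variety is close to one of its components, and all the other components can be discarded.

In summary, we obtain the following. (1) An elementary finite test for equality of reversible streams and polynomial automata (Section \ref{sec:bound}). (2) A decision algorithm that works in exponential space, and in polynomial time for automorphisms of $\Z^k$ with $k$ fixed (Section \ref{sec:alg}). (3) A bound on the number of sporadic zeros of a reversible stream, and applications to linear recurrences and to word morphisms (Section \ref{sec:appl}). We do not settle the complexity of the unrestricted problem over $\Q$. Subsection \ref{sub:barrier} exhibits an obstacle to extending our bound to it. The more technical proofs are collected in the appendix.

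\bigskip
\noindent\textbf{Related work}
Hadamard streams are also called polynomial recursive sequences. Clemente, Donten-Bury, Mazowiecki and Pilipczuk \cite{CDMP23} prove that their zeroness problem is PSPACE-hard, and raise the problem of improving the Ackermannian upper bound. Over larger alphabets one obtains the polynomial automata of Benedikt, Duff, Sharad and Worrell \cite{BDSW17}, for which zeroness is Ackermann-complete. The primitive recursive bounds for invertible automata in \cite{BDSW17}, and for dimension-preserving maps by Novikov and Yakovenko \cite[Thm.~5]{NY99}, are the results closest to ours. Their hypotheses are geometric, while ours is arithmetic; polynomial automorphisms satisfy all of them. Clemente \cite{Cle26} develops the uniform treatment of products for series over arbitrary alphabets.

The $p$-adic method goes back to Skolem. Bell \cite{Bell06} applied it to polynomial automorphisms, Bell, Ghioca and Tucker \cite{BGT10} to \'etale maps, and Cantat and Xie \cite{CX18} to groups of automorphisms. We use Poonen's construction of the interpolating series \cite{Poo14}. The method is known to bound the periods of periodic points and subvarieties \cite{BGT15,Wha23} and, for linear recurrences, the number of zeros \cite{PS91}. What we add is an a priori bound on the valuation of the interpolating series in the nonlinear case. Its proof by descent on dimension is in the spirit of zero estimates in transcendence theory \cite{Nes96}; see \cite{BS26} for recent estimates of that kind for vector fields.

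\section{Background}\label{sec:background}

\subsection{Polynomial systems and streams}

Let $x=(x_1,\dots,x_k)$ be variables and let $A$ be a finite alphabet. A \emph{system} $(P,\rho)$ consists of a polynomial map $P_a\in\Q[x]^k$ for each $a\in A$ and an initial point $\rho\in\Q^k$. For a word $w=a_1\cdots a_n$ put $P_w=P_{a_n}\circ\cdots\circ P_{a_1}$. A polynomial $f$ denotes the series
\[
\mu(f):A^*\to\Q,\qquad \mu(f)(w)=f(P_w(\rho)).
\]
This is a polynomial automaton. Since $\mu(f)=\mu(g)$ exactly when $\mu(f-g)=0$, we only consider equality to zero. The Jacobian matrix of a map $Q$ is written $DQ$.

When $A$ has one letter, $\mu(f)$ is the stream $(f(P^n(\rho)))_{n\ge0}$. In the terminology of \cite{BG21}, it is the semantics of $f$ for the equations $\dot x=P(x)$, $x(0)=\rho$, under the Hadamard product.

\begin{remark}
The infiltration product reduces to the same setting, by the Newton transform \cite{BHPR19}. Its derivative satisfies $\delta(fg)=\delta(f)g+f\delta(g)+\delta(f)\delta(g)$. For the equations $\dot x=R(x)$, the operator $\mathrm{id}+\delta$ is thus composition with $P(x)=x+R(x)$. The $n$-th term of the infiltration stream of $f$ is then $\sum_j(-1)^{n-j}\binom nj f(P^j(\rho))$. Its first nonzero term has the same position and value as that of $\mu(f)$.
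\end{remark}

\subsection{Sizes and effective algebraic geometry}

Let $c$ be a positive integer. A polynomial in $\Z[x]$ has \emph{size} at most $c$ if its degree is at most $c$ and the absolute values of its coefficients sum to at most $2^c$. Let $Q$ be a polynomial over $\Q$, or a tuple or matrix of such polynomials, with least common denominator $b$. We call $bQ$ its \emph{numerator}. We say that $Q$ has size at most $c$ if $b\le2^c$ and all entries of $bQ$ have size at most $c$. Expanding a composition shows that
\begin{equation}\label{eq:comp}
\text{if $Q,Q'$ have sizes at most $c,c'$, then $Q\circ Q'$ has size at most $2cc'$.}
\end{equation}

A \emph{family} of size at most $c$ is a set $\G\subseteq\Z[x]$ of at most $c$ polynomials, each of size at most $c$. Its zero set in $\C^k$ is $V(\G)$. The empty set has dimension $-1$. We use two classical results. There is an integer $\kappa=(2k)^{O(1)}$ such that the following hold for every family $\G$ of size at most $c$, where $c\ge2$.
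\begin{description}
\item[(A)] $V(\G)$ has at most $c^\kappa$ irreducible components over $\Q$, and each is the zero set of a family of size at most $c^\kappa$.
\item[(B)] If $g\in\Z[x]$ has size at most $c$ and vanishes on $V(\G)$, then $bg^m$ lies in the ideal of $\Z[x]$ generated by $\G$, for some integers $1\le m\le c^\kappa$ and $1\le b\le 2^{c^\kappa}$.
\end{description}
Statement (A) is the bound on the output of the decomposition algorithm of Chistov and Grigoriev \cite{Chi86,Gri86}, which writes down equations for all components in time $c^{(2k)^{O(1)}}$. Statement (B) follows from the arithmetic Nullstellensatz \cite[Thm.~1]{KPS01}: apply it to $\G\cup\{1-yg\}$, substitute $y=1/g$, and multiply by a power of $g$.

\subsection{Valuations}

For a prime $p$, let $v_p$ be the $p$-adic valuation, $\Z_p$ the ring of $p$-adic integers, and $\Z_{(p)}=\Q\cap\Z_p$. We give $\Z_p^k$ the maximum metric. By a \emph{valuation} we mean a map $v:\Z_{(p)}[x]\to\N\cup\{\infty\}$ that agrees with $v_p$ on constants and satisfies
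\[
v(gh)=v(g)+v(h),\qquad v(g+h)\ge\min(v(g),v(h)).
\]
For a family $\G$ put $v(\G)=\min_{g\in\G}v(g)$. Every element of the ideal of $\Z[x]$ generated by $\G$ has valuation at least $v(\G)$. A polynomial in $\Z_{(p)}[x]$ and its numerator have the same valuation.

\section{A finite test for reversible systems}\label{sec:bound}

This section proves that a reversible series is determined by a short prefix, read modulo a moderate power of $p$. Our hypothesis only concerns the finite automaton obtained by reducing the system modulo $p$.

\begin{definition}[reversible system]
Suppose that $\rho$ and the coefficients of all $P_a$ lie in $\Z_{(p)}$. Let $O\subseteq\F_p^k$ be the set of reductions of the points $P_w(\rho)$, for $w\in A^*$. The system is \emph{reversible at $p$} if, for each $a\in A$, the reduction of $P_a$ is injective on $O$ and the reduction of $\det DP_a$ has no zero in $O$.
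\end{definition}

Two systems that are reversible at $p$ remain so when placed side by side. Series from different systems can therefore be compared as well.

\begin{example}[automorphisms]\label{ex:aut}
Suppose that each $P_a$ has a polynomial inverse over $\Q$. Then each $\det DP_a$ is a nonzero constant. Let $p$ divide neither the numerators of these constants nor any denominator in the system. The inverse of $P_a-P_a(0)$, computed as a formal power series, has coefficients in $\Z_{(p)}$. Hence $P_a$ is invertible modulo $p$, and the system is reversible at $p$. By Chebyshev's estimate, the least such $p$ is at most linear in the total bit length of the integers to be avoided. For automorphisms of $\Z^k$, meaning that $P_a$, $P_a^{-1}$ and $\rho$ are defined over $\Z$, one can always take $p=2$.
\end{example}

From now on we fix a system that is reversible at $p$, and an integer $S\ge2$ that bounds the sizes of $\rho$ and of all $P_a$. Put $M=p^{2k^2+4k}$.

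\begin{definition}[loops]
A word $\omega$ is a \emph{loop} if
\[
P_\omega(\rho)\equiv\rho\pmod{p^4}\qquad\text{and}\qquad DP_\omega(\rho)\equiv I\pmod{p^2}.
\]
It is \emph{short} if $|\omega|<2M$. For a sequence of loops $J=(\omega_1,\dots,\omega_L)$ and $t\in\N^L$, put
\[
\rho_J(t)=P_{\omega_1^{t_1}\cdots\,\omega_L^{t_L}}(\rho),\qquad \Orb_J=\{\rho_J(t):t\in\N^L\}.
\]
We write $J\omega$ for $J$ extended by $\omega$, and $|t|$ for $t_1+\dots+t_L$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C\in\N$ such that the following holds with
\[
N=S^{(kp)^{Ck^2}}.
\]
Let $f\in\Z[x]$ have size at most $S$. If $\mu(f)\ne0$, then there is a word $w$ such that
\[
|w|<N\qquad\text{and}\qquad \mu(f)(w)\not\equiv0\pmod{p^N}.
\]
Moreover, one can take $w=\omega_1^{t_1}\cdots\omega_k^{t_k}u$, with short loops $\omega_i$, exponents $t_i<N$, and $|u|<M$.
\end{theorem}

The bound does not depend on the alphabet. The proof rests on three lemmas, which are proved in Appendix \ref{app:bound}. The first attaches a valuation to each set $\Orb_J$, by interpolating $\rho_J(t)$ with $p$-adic power series in $t$.

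\begin{lemma}\label{lem:val}
There are valuations $v_J$, one for each finite sequence $J$ of loops, such that the following hold for all $g\in\Z_{(p)}[x]$.
\begin{enumerate}
\item $v_J(g)=\infty$ if and only if $g$ vanishes on $\Orb_J$. For the empty sequence, $v_\emptyset(g)=v_p(g(\rho))$.
\item If $v_J(g)=\gamma<\infty$, then $v_p(g(\rho_J(t)))\le2\gamma$ for some $t$ with $|t|\le\gamma$.
\item For every loop $\omega$, we have $v_{J\omega}(g)\le v_J(g)$ and $v_{J\omega}(g\circ P_\omega)=v_{J\omega}(g)$.
\item If $J$ has length one and $v_J(g)=\gamma<\infty$, then $g(\rho_J(t))=0$ for at most $\gamma$ values of $t\in\N$.
\end{enumerate}
\end{lemma}

The second lemma says that $k$ short loops are enough to explore the system.

\begin{lemma}\label{lem:cover}
There is a sequence $J$ of $k$ short loops with the following property. If $f\circ P_u$ vanishes on $\Orb_J$ for all words $u$ with $|u|<M$, then $\mu(f)=0$.
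\end{lemma}

It remains to bound the finite values of $v_J$, which is the heart of the matter. Put $c_0=(2S)^{2M}$. By \eqref{eq:comp}, $c_0$ bounds the size of $P_\omega$ for every short loop $\omega$. Say that a valuation $v$ has \emph{exponent} $\alpha$, where $\alpha\ge1$, if for all $c\ge c_0$ and all $g\in\Z[x]$ of size at most $c$,
\[
v(g)=\infty\qquad\text{or}\qquad v(g)\le c^\alpha .
\]

\begin{lemma}[descent]\label{lem:descent}
If $v_J$ has exponent $\alpha$ and $\omega$ is a short loop, then $v_{J\omega}$ has exponent $(7\kappa)^{k+1}\alpha$.
\end{lemma}

Informally, suppose that $\Orb_{J\omega}$ is very close to a variety but not contained in it. Then it is very close to a single component $W$. The hypothesis on $v_J$ forces $\Orb_J\subseteq W$, so $W$ cannot be invariant under $P_\omega$. The orbit is equally close to $W\cap P_\omega^{-1}(W)$, which has smaller dimension. After at most $k$ rounds it would be very close to the empty variety, which (B) forbids. Each round composes with $P_\omega$ only once, however many components there are.

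\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g$ has size at most $c\ge c_0$, then $g(\rho)$ has size at most $2cS\le c^2$. So $v_\emptyset$ has exponent $2$. Put
\begin{equation}\label{eq:E}
\alpha_0=2(7\kappa)^{k(k+1)},\qquad E=c_0^{\alpha_0}.
\end{equation}
By Lemma \ref{lem:descent}, $v_J$ has exponent $\alpha_0$ for every sequence $J$ of at most $k$ short loops. Since $c_0\le S^{4M}$ and $\kappa=(2k)^{O(1)}$, we can choose $C$ so that $N\ge2M(E+1)$.

Take $J=(\omega_1,\dots,\omega_k)$ as in Lemma \ref{lem:cover}. As $\mu(f)\ne0$, there is a word $u$ with $|u|<M$ such that the numerator $g$ of $f\circ P_u$ does not vanish on $\Orb_J$. Its size is at most $c_0$, so $v_J(g)\le E$. Lemma \ref{lem:val}(2) gives $t$ with $|t|\le E$ and $v_p(g(\rho_J(t)))\le2E$. The word $w=\omega_1^{t_1}\cdots\omega_k^{t_k}u$ has length less than $2M(E+1)$, and $v_p(\mu(f)(w))\le2E<N$.
\end{proof}

\begin{example}[large moduli are needed]
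Consider $\dot x_1=x_1$ and $\dot x_{i+1}=x_{i+1}+x_i^d$ for $1\le i<k$, with $\rho=(2,0,\dots,0)$. This is an automorphism of $\Z^k$. The stream $\mu(x_k)$ is nonzero, yet all its terms are divisible by $2^{d^{k-1}}$. So the exponent of $S$ in Theorem \ref{thm:main} must grow with $k$.
\end{example}

\section{Deciding equality of reversible streams}\label{sec:alg}

Theorem \ref{thm:main} replaces ideal membership tests by modular arithmetic. The resulting procedure is Algorithm \ref{alg:zero}. As in \cite{CDMP23}, polynomials may be given by division-free arithmetic circuits with rational constants. We call the input \emph{explicit} if they are given as lists of monomials, with binary coefficients and unary exponents. Replacing $f$ by its numerator, we assume $f\in\Z[x]$.

\begin{algorithm}
\caption{Modular test for equality to zero}\label{alg:zero}
\begin{algorithmic}[1]
\Require a prime $p$, a system $(P,\rho)$ reversible at $p$, and $f\in\Z[x]$
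\Ensure YES if $\mu(f)=0$, and NO otherwise
\State compute $S$, $M$ and $N$ as in Section \ref{sec:bound}
\ForAll{short loops $\omega_1,\dots,\omega_k$, words $u$ with $|u|<M$, and $t_1,\dots,t_k<N$}
  \State \textbf{if} $\mu(f)(\omega_1^{t_1}\cdots\omega_k^{t_k}u)\not\equiv0\pmod{p^N}$ \textbf{then return} NO
\EndFor
\State \textbf{return} YES
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algo}
Algorithm \ref{alg:zero} is correct. It can be implemented in exponential space, with polynomials given by circuits and $p$ in binary. For fixed $k$ and $p$, it can be implemented in polynomial time on explicit inputs.
\end{theorem}

\begin{proof}
Correctness is Theorem \ref{thm:main}. For fixed $k,p$ and explicit input, $M$ is a constant and $N$ is polynomial in the input length. There are polynomially many words to test, each of polynomial length, and each can be evaluated step by step modulo $p^N$.

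Now let $s$ be the length of an arbitrary input. The circuits can be expanded in exponential time, and $S\le2^{O(s)}$. Both $M$ and $\log N$ are at most $2^{s^{O(1)}}$. So the data in line 2 can be enumerated in exponential space. It remains to perform line 3 in space polynomial in $M$, $k$ and $\log N$, apart from the space for the expanded input.

Work in the finite ring $\mathcal R=\Z_{(p)}[z]/(p,z_1,\dots,z_k)^N$. Its elements are written with $N^{O(k)}$ bits. For a loop $\omega$, the entries of $\widehat P_\omega(z)=P_\omega(\rho+z)-\rho$ lie in the ideal $(p,z_1,\dots,z_k)$. Substitution of tuples with entries in this ideal is well defined on $\mathcal R$. The residue needed in line 3 is the constant term of
\[
f(P_u(\rho+z))\circ\widehat P_{\omega_k}^{\,t_k}\circ\cdots\circ\widehat P_{\omega_1}^{\,t_1},
\]
where powers denote iterated composition. First compute the $\widehat P_{\omega_i}$ and $f(P_u(\rho+z))$ exactly, using $O(kM)$ compositions. Invert each of their $k+1$ denominators $b$ modulo $p^N$ by $O(\log N)$ Newton steps $y\mapsto y(2-by)$. Then use repeated squaring in $\mathcal R$, which takes $O(k\log N)$ compositions.

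All intermediate results have $N^{O(k)}$ bits. By Kronecker substitution, each step reduces to iterated sums, iterated products and remainders of integers of that length. Each step is therefore computable in space $(k\log N)^{O(1)}$, not counting its input and output \cite{HAB02}. Finally, chain the $O(kM+k\log N)$ steps without storing intermediate results, recomputing their bits on demand. The space used is at most the number of steps times the space for one step.
\end{proof}

Combining this with Example \ref{ex:aut} gives a statement in which no prime appears.

\begin{corollary}\label{cor:aut}
Equality is in EXPSPACE for streams and polynomial automata whose transitions are polynomial automorphisms over $\Q$. For automorphisms of $\Z^k$ given explicitly, it is in polynomial time for every fixed $k$.
\end{corollary}

\begin{example}[Markov numbers]
Let $P(x)=(x_2,x_3,3x_2x_3-x_1)$ and $\rho=(1,1,1)$. Then $\mu(x_1)=(1,1,1,2,5,29,433,\dots)$, and $\mu(x_1^2+x_2^2+x_3^2-3x_1x_2x_3)=0$. The bit length of the $n$-th term is exponential in $n$. So exact evaluation of a polynomially long prefix would take exponential time. The modulus in Theorem \ref{thm:main} is what makes every polynomial identity for this system checkable in polynomial time.
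\end{example}

The lower bound of \cite{CDMP23} persists for reversible systems; the proof is in Appendix \ref{app:lower}.

\begin{proposition}\label{prop:hard}
Equality of streams is PSPACE-hard for automorphisms of $\Z^k$ given by circuits, when $k$ is part of the input.
\end{proposition}

\section{Zeros, linear recurrences and words}\label{sec:appl}

We give three applications, and then turn to systems that are not reversible. In the first two subsections the alphabet is $\{a\}$, and we write $\xi_n=P^n(\rho)$. By Lemma \ref{lem:perm} in the appendix, $\omega=a^m$ is a short loop for some $1\le m\le M$. We fix this $m$ and put $v=v_{(\omega)}$. This valuation has the exponent $\alpha_0$ of \eqref{eq:E}.

\subsection{The number of zeros}

The zero set of a reversible stream is a union of finitely many arithmetic progressions and a finite set \cite{Bell06,BGT10}. We can bound the cardinality of the finite set.

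\begin{theorem}\label{thm:sml}
Let $f\in\Z[x]$ have size at most $S$. The set $\{n:f(\xi_n)=0\}$ is a union of full residue classes modulo $m$ and fewer than $N$ further integers.
\end{theorem}

\begin{proof}
For $0\le r<m$, let $g_r$ be the numerator of $f\circ P^r$. It has size at most $c_0$, and $f(\xi_{mt+r})=0$ exactly when $g_r(\xi_{mt})=0$. If $v(g_r)=\infty$, the whole class of $r$ consists of zeros. Otherwise $v(g_r)\le E$, and the class contains at most $E$ zeros by Lemma \ref{lem:val}(4). Finally, $mE<N$.
\end{proof}

For automorphisms of $\Z^k$ with $k$ fixed, the number of sporadic zeros is thus polynomial in the degrees and bit lengths. The theorem does not locate these zeros.

\subsection{Linear recurrences with reversible coefficients}

Many familiar equations are not reversible. For instance, the recurrence $y_{n+1}=(n+1)y_n$ degenerates modulo every prime. An elementary prefix bound survives when all the irreversibility lies in a linear part.

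\begin{theorem}\label{thm:linear}
Let $B$ be any $d\times d$ matrix and $\lambda$ any row of length $d$ over $\Q[x]$, both of size at most $S$. Let $y_0\in\Q^d$ be arbitrary, and put
\[
y_{n+1}=B(\xi_n)\,y_n,\qquad \sigma(n)=\lambda(\xi_n)\,y_n .
\]
Then $\sigma=0$ if and only if its first $N^{C'd}$ terms vanish, where $C'$ is an absolute constant.
\end{theorem}

\begin{proof}
Put $B_n=(B\circ P^{n-1})\cdots(B\circ P)B$, with $B_0=I$. Fix $0\le r<m$ and define the rows $\eta_j=(\lambda\circ P^{r+mj})B_{r+mj}$. Then
\[
\sigma(mt+r+mj)=\eta_j(\xi_{mt})\,y_{mt},\qquad \eta_{j+1}=(\eta_j\circ P^m)B_m .
\]
Let $\pp\subseteq\Q[x]$ be the ideal of $\{\xi_{mt}:t\in\N\}$. By Lemma \ref{lem:val}(1,3), it is prime, and $g\in\pp$ if and only if $g\circ P^m\in\pp$. Hence composition with $P^m$ induces an endomorphism of the fraction field $K$ of $\Q[x]/\pp$.

Let $h\le d$ be least such that $\eta_h$ lies in the $K$-span of $\eta_0,\dots,\eta_{h-1}$. The recurrence for $\eta_j$ shows that every $\eta_j$ lies in this span. If $h=0$, then $\sigma$ vanishes on the class of $r$. Otherwise the rows $\eta_0,\dots,\eta_{h-1}$ have an $h\times h$ minor $\Gamma\notin\pp$. By Cramer's rule,
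\begin{equation}\label{eq:cramer}
\Gamma\eta_j\equiv\sum_{i<h}g_{ij}\eta_i\pmod\pp\qquad\text{for all $j$, with $g_{ij}\in\Q[x]$.}
\end{equation}
Each $\eta_i$ with $i<h$ is a product of at most $md$ matrices of size at most $(2S)^{md}$. So $\Gamma$ has size $c_0^{O(d)}$, and its numerator has valuation at most $E^{O(d)}$. Lemma \ref{lem:val}(2) gives $t\le E^{O(d)}$ with $\Gamma(\xi_{mt})\ne0$.

Suppose that the first $m(t+d)$ terms of $\sigma$ vanish. Evaluating \eqref{eq:cramer} at $\xi_{mt}$ and multiplying by $y_{mt}$ gives $\sigma(mt+r+mj)=0$ for all $j$. So $\sigma$ vanishes on the whole class of $r$. Since $m(t+d)\le N^{O(d)}$, the claim follows.
\end{proof}

\subsection{Word morphisms}

An instance of \emph{HDT0L sequence equivalence} consists of morphisms $h_a:\Delta^*\to\Delta^*$ for $a\in A$, a morphism $g:\Delta^*\to\{0,1\}^*$, and words $u,u'\in\Delta^*$. The question is whether
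\[
g\circ h_{a_1}\circ\cdots\circ h_{a_n}(u)=g\circ h_{a_1}\circ\cdots\circ h_{a_n}(u')\qquad\text{for all } a_1\cdots a_n\in A^*.
\]
This problem underlies the equivalence of copyful streaming string transducers \cite{FR17}, for which polynomial automata give an Ackermannian bound \cite{BDSW17}. The \emph{incidence matrix} of $h_a$ counts the occurrences of each letter in the image of each letter. The morphisms in the next statement need not be invertible.

\begin{corollary}
HDT0L sequence equivalence is in EXPSPACE when all incidence matrices have nonzero determinant.
\end{corollary}

\begin{proof}
Let $p$ be the least prime dividing none of the determinants. Embed $\{0,1\}^*$ in the monoid of $2\times2$ integer matrices by
\[
\iota(0)=\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad \iota(1)=\begin{pmatrix}1&0\\p&1\end{pmatrix}.
\]
Take a $2\times2$ matrix of variables $X_b$ for each $b\in\Delta$, with initial value $\iota(g(b))$. Let $P_a$ replace $X_b$ by the product spelled by $h_a(b)$. The instance is positive exactly when $\mu(f)=0$ for the four entries $f$ of the difference of the products spelled by $u$ and $u'$.

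Modulo $p$, the only reachable point is $(I,\dots,I)$. There the Jacobian of $P_a$ is the Kronecker product of the incidence matrix with $I_4$. So the system is reversible at $p$, and Theorem \ref{thm:algo} applies.
\end{proof}

\subsection{Beyond reversibility}\label{sub:barrier}

Can the hypothesis of Theorem \ref{thm:main} simply be dropped? We show that this would have a consequence in algebraic complexity.

A \emph{counter program} has a finite control, finitely many counters over $\N$ and finitely many registers over $\Q$. It can increment, decrement and zero-test counters. It can load constants into registers and add, subtract and multiply registers, but it cannot test them. Consider the following statement.
\begin{description}
\item[(F)] Some counter program, given $n$ in a counter and $z$ in a register, computes $\prod_{i=1}^{2^n}(z-i)$ in $n^{O(1)}$ steps.
\end{description}
Statement (F) contradicts the $\tau$-conjecture of Shub and Smale \cite{SS95}, so it is presumably false. We know of no unconditional refutation.

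\begin{proposition}\label{prop:barrier}
Assume \textup{(F)}. Then for every $j$ there is a one-letter system over $\Z$, with $O(j)$ variables and size $O(1)$, in which some variable denotes a nonzero stream whose first nonzero term occurs after a tower of $j$ exponentials. Hence an elementary prefix bound for all systems over $\Q$ would refute \textup{(F)}.
\end{proposition}

The proof, in Appendix \ref{app:lower}, builds slower clocks from faster ones, in the spirit of Lipton's nested counters \cite{Lip76}.

\section{Conclusion}

For systems that are reversible modulo a prime, equality of polynomial streams is decided by an elementary prefix, read modulo an elementary power of that prime. This brings automorphisms from a primitive recursive bound down to exponential space, and to polynomial time over $\Z$ in fixed dimension. The same estimate bounds the number of sporadic zeros.

Several questions remain. The complexity of the reversible problem lies between PSPACE and EXPSPACE. The exponent $(kp)^{O(k^2)}$ is far too large for practical use, and we have not tried to optimize it. We also do not know whether the bound in Theorem \ref{thm:sml} can be made independent of the bit lengths while remaining elementary.

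\begin{thebibliography}{99}
\bibitem{BHPR19} H. Basold, H. H. Hansen, J.-\'E. Pin, J. Rutten. Newton series, coinductively: a comparative study of composition. \emph{Math. Structures Comput. Sci.} 29, 2019.
\bibitem{Bell06} J. P. Bell. A generalised Skolem--Mahler--Lech theorem for affine varieties. \emph{J. London Math. Soc.} 73, 2006. Corrigendum, 78, 2008.
\bibitem{BGT10} J. P. Bell, D. Ghioca, T. J. Tucker. The dynamical Mordell--Lang problem for \'etale maps. \emph{Amer. J. Math.} 132, 2010.
\bibitem{BGT15} J. P. Bell, D. Ghioca, T. J. Tucker. Applications of $p$-adic analysis for bounding periods of subvarieties under \'etale maps. \emph{Int. Math. Res. Not.}, 2015.
\bibitem{BDSW17} M. Benedikt, T. Duff, A. Sharad, J. Worrell. Polynomial automata: zeroness and applications. \emph{LICS}, 2017.
\bibitem{BS26} G. Binyamini, Y. Salant. Sharp zero estimates for trajectories of polynomial vector fields. arXiv:2609.24148, 2026.
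\bibitem{BG21} M. Boreale, D. Gorla. Algebra and coalgebra of stream products. \emph{CONCUR}, 2021.
\bibitem{CX18} S. Cantat, J. Xie. Algebraic actions of discrete groups: the $p$-adic method. \emph{Acta Math.} 220, 2018.
\bibitem{Chi86} A. L. Chistov. Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time. \emph{J. Soviet Math.} 34, 1986.
\bibitem{Cle26} L. Clemente. Commutative algebras of series. arXiv:2601.19809, 2026.
\bibitem{CDMP23} L. Clemente, M. Donten-Bury, F. Mazowiecki, M. Pilipczuk. On rational recursive sequences. \emph{STACS}, 2023.
\bibitem{FR17} E. Filiot, P.-A. Reynier. Copyful streaming string transducers. \emph{Reachability Problems}, 2017.
\bibitem{Gab99} A. Gabrielov. Multiplicity of a zero of an analytic function on a trajectory of a vector field. In \emph{The Arnoldfest}, Fields Inst. Commun. 24, 1999.
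\bibitem{Gri86} D. Yu. Grigoriev. Factorization of polynomials over a finite field and the solution of systems of algebraic equations. \emph{J. Soviet Math.} 34, 1986.
\bibitem{HAB02} W. Hesse, E. Allender, D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. System Sci.} 65, 2002.
\bibitem{KPS01} T. Krick, L. M. Pardo, M. Sombra. Sharp estimates for the arithmetic Nullstellensatz. \emph{Duke Math. J.} 109, 2001.
\bibitem{LMT00} K.-J. Lange, P. McKenzie, A. Tapp. Reversible space equals deterministic space. \emph{J. Comput. System Sci.} 60, 2000.
\bibitem{Lip76} R. J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
\bibitem{Nes96} Yu. V. Nesterenko. Modular functions and transcendence questions. \emph{Sb. Math.} 187, 1996.
\bibitem{NY99} D. Novikov, S. Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. \emph{Ann. Inst. Fourier} 49, 1999.
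\bibitem{Poo14} B. Poonen. $p$-adic interpolation of iterates. \emph{Bull. London Math. Soc.} 46, 2014.
\bibitem{PS91} A. J. van der Poorten, H. P. Schlickewei. Zeros of recurrence sequences. \emph{Bull. Austral. Math. Soc.} 44, 1991.
\bibitem{SS95} M. Shub, S. Smale. On the intractability of Hilbert's Nullstellensatz and an algebraic version of ``NP $\ne$ P?''. \emph{Duke Math. J.} 81, 1995.
\bibitem{Wha23} J. P. Whang. On periodic orbits of polynomial maps. arXiv preprint, 2023.
\end{thebibliography}

\appendix
\section{Proofs and auxiliary results}

\subsection{Proofs for Section \ref{sec:bound}}\label{app:bound}

Let $\Lambda=\Z_p[[T_1,\dots,T_L]]$. This ring is complete for the topology of the ideal $\mathfrak m=(p,T_1,\dots,T_L)$. For $F=\sum_\beta a_\beta T^\beta\in\Lambda$ put
\[
\ord F=\min_\beta\,\bigl(v_p(a_\beta)+|\beta|\bigr),\qquad \ord 0=\infty .
\]
This is the least valuation of a coefficient of $F(pt)$, viewed as a power series in $t$. The coefficients of $F(pt)$ tend to zero, so for $F\ne0$ the series $p^{-\ord F}F(pt)$ reduces modulo $p$ to a nonzero polynomial. As $\F_p[t]$ is a domain, $\ord(FG)=\ord F+\ord G$.

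\begin{lemma}\label{lem:values}
If $\ord F=\gamma<\infty$, then $v_p(F(pt))\le2\gamma$ for some $t\in\N^L$ with $|t|\le\gamma$. In particular, an element of $\Lambda$ that vanishes on $p\N^L$ is zero.
\end{lemma}

\begin{proof}
Write $G(t)=p^{-\gamma}F(pt)=\sum_\beta b_\beta t^\beta$. All $b_\beta$ lie in $\Z_p$, some $b_\beta$ is a unit, and $v_p(b_\beta)\ge|\beta|-\gamma$. Choose $\nu$ with $b_\nu$ a unit and $|\nu|$ maximal. Then $|\nu|\le\gamma$. The finite difference of order $\nu$ of $G$ at the origin is
\[
\sum_{t\le\nu}(-1)^{|\nu|-|t|}\binom{\nu}{t}G(t)\;=\;\nu!\sum_{\beta\ge\nu}b_\beta\prod_i\genfrac\{\}{0pt}{}{\beta_i}{\nu_i}.
\]
Here we use multi-index notation, and the braces are Stirling numbers of the second kind. In the last sum, the term $\beta=\nu$ is a unit, and all other terms are divisible by $p$. So the difference has valuation $v_p(\nu!)\le|\nu|\le\gamma$. Hence $v_p(G(t))\le\gamma$ for some $t\le\nu$.
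\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:val}]
We first interpolate the iterates of a loop $\omega$, following \cite{Poo14}. By Taylor's formula and the definition of a loop, the polynomial map
\[
Q(y)=p^{-2}\bigl(P_\omega(\rho+p^2y)-\rho\bigr)
\]
has coefficients in $\Z_p$ and satisfies $Q(y)\equiv y\pmod{p^2}$. So the linear operator $\nabla h=h\circ Q-h$ maps $\Z_p[y]^k$ into $p^2\Z_p[y]^k$. Write $\nabla^ny=p^{2n}H_n(y)$ with $H_n\in\Z_p[y]^k$. For $t\in\N$ we have $Q^t(y)=(1+\nabla)^ty=\Psi_\omega(pt,y)$, where
\[
\Psi_\omega(T,y)=\sum_{n\ge0}\frac{p^n}{n!}\,T(T-p)\cdots(T-(n-1)p)\,H_n(y).
\]
Since $p^n/n!\in\Z_p$, the $n$-th term has entries in $\mathfrak m^n$ when we substitute $T=T_i$ and any $y\in\Lambda^k$. The series therefore converges in $\Lambda^k$.

For $J=(\omega_1,\dots,\omega_L)$, define $Y_0=0$, $Y_i=\Psi_{\omega_i}(T_i,Y_{i-1})$ and $\Phi_J=\rho+p^2Y_L$. Evaluation at $T=pt$ is a continuous homomorphism $\Lambda\to\Z_p$. Hence $\Phi_J(pt)=\rho_J(t)$ for all $t\in\N^L$. Define
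\[
v_J(g)=\ord g(\Phi_J).
\]
This is a valuation, and (1) and (2) follow from Lemma \ref{lem:values}.

For (3), let $F=g(\Phi_{J\omega})$. Since $\Psi_\omega(0,y)=y$, setting $T_{L+1}=0$ turns $F$ into $g(\Phi_J)$. This only deletes terms, so $v_{J\omega}(g)\le v_J(g)$. Next, $g(P_\omega(\Phi_{J\omega}))$ and $F(T_1,\dots,T_L,T_{L+1}+p)$ agree on $p\N^{L+1}$, so they are equal. Neither of the substitutions $T_{L+1}\mapsto T_{L+1}\pm p$ lowers $\ord$. As they are mutually inverse, both preserve it. So $v_{J\omega}(g\circ P_\omega)=v_{J\omega}(g)$.

For (4), let $F=g(\Phi_J)\in\Z_p[[T]]$. If $F(pt)=0$ with $t\in\N$, then $T-pt$ divides $F=F(T)-F(pt)$ in $\Z_p[[T]]$, and the other zeros of $F$ are zeros of the quotient. Since $\ord(T-pt)=1$, at most $\ord F$ such factors can be removed.
\end{proof}

Let $\Omega\subseteq\Z_p^k$ be the compact set of points that reduce into $O$. A \emph{state} is a pair $(z\bmod p^4,H)$, with $z\in\Omega$ and $H\in\mathrm{GL}_k(\Z/p^2\Z)$. There are at most $M$ states. A letter $a$ acts on states by $(z,H)\mapsto(P_a(z),DP_a(z)H)$. By the chain rule, the loops are exactly the words that fix the state $q_0=(\rho,I)$.

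\begin{lemma}\label{lem:perm}
Each $P_a$ maps $\Omega$ isometrically into itself, and each letter permutes the states.
\end{lemma}

\begin{proof}
The definition of $O$ gives $P_a(\Omega)\subseteq\Omega$. Let $z\ne z'$ be points of $\Omega$, and let $j$ be the least valuation of a coordinate of $z-z'$. If $j=0$, their images differ modulo $p$, by injectivity on $O$. If $j\ge1$, then
\[
P_a(z)-P_a(z')\equiv DP_a(z')(z-z')\pmod{p^{2j}},
\]
and $DP_a(z')\in\mathrm{GL}_k(\Z_p)$. In both cases the distance is preserved. It follows that the action of $a$ on the finite set of states is injective.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Let $\pp_J\subseteq\Q[x]$ be the ideal of $\Orb_J$. It is prime, by Lemma \ref{lem:val}(1) and multiplicativity of $v_J$. Also $\pp_{J\omega}\subseteq\pp_J$. Start from the empty sequence, and append short loops for as long as this makes the ideal strictly smaller. A chain of primes in $\Q[x]$ has at most $k$ strict inclusions. So we reach a sequence $J$ of length at most $k$ with $\pp_{J\omega}=\pp_J$ for every short loop $\omega$. Pad $J$ to length $k$ with empty words; this does not change $\Orb_J$.

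Let $X$ be the zero set of $\pp_J$ in $\Omega$. It is compact and contains $\rho$. Let $\omega$ be a short loop. Every $g\in\pp_J$ vanishes on $\Orb_{J\omega}$, so $g\circ P_\omega\in\pp_J$. Thus $P_\omega(X)\subseteq X$. An isometry of a compact metric space into itself is surjective, so $P_\omega(X)=X$.

For each state $q$ reachable from $q_0$, choose a word $u_q$ leading from $q_0$ to $q$ and a word $u'_q$ leading back, both of length less than $M$. The second word exists because letters act by permutations. Take $u_{q_0}$ empty, and put $X_q=P_{u_q}(X)$. Suppose that the letter $a$ leads from $q$ to $r$. Both $u_q\,a\,u'_r$ and $u_ru'_r$ are short loops, so
\[
P_{u'_r}(P_a(X_q))=X=P_{u'_r}(X_r).
\]
As $P_{u'_r}$ is injective on $\Omega$, we get $P_a(X_q)=X_r$. By induction on $|w|$, every point $P_w(\rho)$ lies in some $X_q$.

Finally, if each $f\circ P_{u_q}$ vanishes on $\Orb_J$, then it belongs to $\pp_J$, so $f$ vanishes on each $X_q$. Hence $\mu(f)=0$.
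\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:descent}]
Write $v=v_{J\omega}$ and $Q=P_\omega$, so that $\Orb_{J\omega}=\bigcup_{t\ge0}Q^t(\Orb_J)$. Put $\beta_{-1}=\alpha\kappa$ and $\beta_e=7\kappa\beta_{e-1}$. We prove the following claim by induction on $e\ge-1$.
\begin{quote}
If $\G$ is a family of size at most $c$, where $c\ge c_0$, and if $\dim V(\G)\le e$ and $v(\G)<\infty$, then $v(\G)\le c^{\beta_e}$.
\end{quote}
The lemma follows by taking $\G=\{g\}$ and $e=k-1$, since $\beta_{k-1}\le(7\kappa)^{k+1}\alpha$.

If $V(\G)$ is empty, apply (B) to the polynomial $1$. The ideal of $\G$ contains an integer $1\le b\le2^{c^\kappa}$, so $v(\G)\le v_p(b)\le c^\kappa$. This covers the case $e=-1$.

Now let $e\ge0$ and $V(\G)\ne\emptyset$. Put $\beta=\beta_{e-1}$ and $c_1=c^\kappa$. By (A), the components of $V(\G)$ over $\Q$ are $W_i=V(\G_i)$ for $1\le i\le r$, where $r\le c_1$ and each $\G_i$ has size at most $c_1$. Since $v(\G)<\infty$, the set $\Orb_{J\omega}$ is not contained in $V(\G)$. It is therefore contained in no $W_i$, and each $v(\G_i)$ is finite. We show that
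\begin{equation}\label{eq:component}
v(\G_i)\le c_1^{3\beta}\qquad(1\le i\le r).
\end{equation}
\begin{description}
\item[Case $\Orb_J\not\subseteq W_i$.] Some $g\in\G_i$ has $v_J(g)<\infty$. By Lemma \ref{lem:val}(3) and the hypothesis on $v_J$,
\[
v(\G_i)\le v(g)\le v_J(g)\le c_1^\alpha\le c_1^{3\beta}.
\]
\item[Case $\Orb_J\subseteq W_i$.] Then $Q(W_i)\not\subseteq W_i$, for otherwise $W_i$ would contain $\Orb_{J\omega}$. Let $\G'$ consist of $\G_i$ and the numerators of the polynomials $g\circ Q$ with $g\in\G_i$. The set $V(\G')=W_i\cap Q^{-1}(W_i)$ is a proper closed subset of $W_i$, defined over $\Q$. As $W_i$ is irreducible over $\Q$, we have $\dim V(\G')\le e-1$. By \eqref{eq:comp}, $\G'$ has size at most $2c_1c_0\le c_1^3$. By Lemma \ref{lem:val}(3), $v(\G')=v(\G_i)<\infty$. The induction hypothesis gives \eqref{eq:component}.
\end{description}

Choose $g_i\in\G_i$ with $v(g_i)=v(\G_i)$, and let $g=g_1\cdots g_r$. This polynomial vanishes on $V(\G)$ and has size at most $c_1^2$. By multiplicativity and \eqref{eq:component}, $v(g)\le c_1^{1+3\beta}$. Apply (B) with the size bound $c_1^2$. Some $bg^m$ lies in the ideal of $\G$, where $m$ and $v_p(b)$ are at most $c_1^{2\kappa}$. Since $\beta\ge\kappa\ge1$, we conclude that
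\[
v(\G)\le v_p(b)+m\,v(g)\le c_1^{2\kappa}\bigl(1+c_1^{1+3\beta}\bigr)\le c_1^{2\kappa+2+3\beta}\le c_1^{7\beta}=c^{\beta_e}.\qedhere
\]
\end{proof}

\subsection{Proofs for Sections \ref{sec:alg} and \ref{sec:appl}}\label{app:lower}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
We use the tree traversal of \cite{LMT00}. Take a deterministic polynomial-space machine that halts on the given input after at least one step. Join each configuration within the space bound to its successor. The resulting undirected graph has bounded degree. The component of the initial configuration is a tree with exactly one halting configuration.

For adjacent configurations $q,q'$, put $\pi(q,q')=(q',q'')$, where $q''$ follows $q$ in the cyclic lexicographic order of the neighbours of $q'$. Encode pairs as strings in $\{0,1\}^n$, and let $\pi$ fix all other strings. Then $\pi$ is a permutation, and the oriented edges of a tree form one of its cycles.

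Both $\pi$ and $\pi^{-1}$ have Boolean circuits constructible in polynomial time. Arithmetize them to obtain maps $U,U'\in\Z[x]^n$, and put
\[
P(x,y)=\bigl(y+U(x),\;x-U'(y+U(x))\bigr).
\]
This is a composition of two shears and a swap, hence an automorphism of $\Z^{2n}$. It sends $(x,0)$ to $(\pi(x),0)$ for Boolean $x$. Start at an edge leaving the initial configuration, with $y=0$. Let $f$ arithmetize the test that the first configuration of the pair is halting and accepting. Then $\mu(f)=0$ if and only if the machine rejects.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
We first allow updates by rational functions whose denominators are nonzero along the orbit. A \emph{clock of rate $T$} is a pair of variables $(\gamma,\tau)$ with the following properties. The stream of $\gamma$ takes values in $\{0,1\}$ and equals $1$ infinitely often; these times are its \emph{ticks}. They divide time into \emph{rounds}, each ending with a tick, and every round has length at least $T$. At each tick, $\tau=T$. A cyclic permutation of variables gives a clock of any constant rate.

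\emph{Running a program.} Given such a clock, we can run any counter program whose counters stay at most $T$, at one instruction per round. Add a variable $i$, and a variable $e_q$ for each counter $q$, all initially $1$, with updates
\[
\dot i=1+(1-\gamma)\,i,\qquad \dot e_q=\gamma+(1-\gamma)\,e_q\,(1-q/i).
\]
During a round of length $\ell\ge T$, the variable $i$ runs through $1,\dots,\ell$, while the counters stay constant. At the tick, $e_q(1-q/i)$ equals $\prod_{h=1}^{\ell}(1-q/h)$. This is $1$ if $q=0$, and $0$ otherwise.

Represent the control state by indicator variables. The value $y^*$ that a program variable $y$ should have after the current instruction is then a polynomial in the variables and the zero-test values. Use the update $\dot y=y+\gamma(y^*-y)$. We may also let the program copy $\tau$ into a counter, and divide by a register known to be nonzero. A quotient $y_1/y_2$ is written $y_1/(1+\varepsilon(y_2-1))$, where $\varepsilon$ is $\gamma$ times the indicator of the dividing instruction. In this way no denominator vanishes.

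\emph{A slower clock.} Let $\Pi_n(z)=\prod_{h=1}^{2^n}(z-h)$. Choose $d$ so that the program in (F) keeps its counters at most $n^d$ for $n\ge2$. Run the following program. It reads $T$, and computes $n=\lfloor T^{1/d}\rfloor$ with counters at most $T$. It stores $2^n$ in two registers $\tau'$ and $z$. Then it repeats forever
\[
e:=\Pi_n(z)/\Pi_n(0);\qquad z:=z-1+e\,(\tau'+1).
\]
The register $z$ cycles through $2^n,2^n-1,\dots,0$. The value assigned to $e$ is $1$ when $z=0$, and $0$ otherwise. Let a new variable $\gamma'$, initially $0$, be updated to $\gamma e$ times the indicator of the last instruction of this loop. Then $(\gamma',\tau')$ is a clock of rate $2^{\lfloor T^{1/d}\rfloor}$, and only $O(1)$ variables have been added.

Start from a sufficiently large constant rate and repeat this construction $O(j)$ times. The first tick of the last clock occurs after a tower of $j$ exponentials. Finally, represent each variable by an integer numerator and a nonzero integer denominator, and clear denominators in the updates. Each update involves $O(1)$ variables and has bounded degree and coefficients. The result is a polynomial system over $\Z$ of size $O(1)$, and the numerator of the last tick variable is the required stream.
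\end{proof}

\end{document}
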